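\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sc Proof. }}{\hfill$\Box$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\sc Proof of #1. }}{\hfill$\Box$\par\medskip}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\py}{{\bf P}}
\newcommand{\net}{{\cal N}}

\title{Finitary codes with exponential tails\\ from every source of larger entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2005, Harvey, Holroyd, Peres and Romik coded any Bernoulli process onto any Bernoulli process of smaller entropy, by a source-universal finitary map with exponential tails. Meyerovitch and Spinka later showed that every finite-valued finitary factor of an i.i.d.\ process can be coded from a source of almost the same entropy, with no estimate on the coding length. We prove that these conclusions can be had together, for all targets and in all dimensions. If a finite-valued process on $\z^d$ is a finitary factor with exponential tails of \emph{some} i.i.d.\ process, over an arbitrary alphabet, then it is such a factor of \emph{every} finite-alphabet i.i.d.\ process of larger entropy. The code is source-universal.
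\end{abstract}

\section{Introduction}

Let $d\ge1$. Distances in $\z^d$ are measured in the maximum norm unless stated otherwise, and $Q(s,r)$ is the cube of radius $r$ about $s$. A {\bf process} is a translation-invariant random field $X=(X_s)_{s\in\z^d}$ with values in a standard Borel space, its alphabet. A {\bf homomorphism} from $X$ to $Y$ is a measurable translation-equivariant map $\varphi$ such that $\varphi(X)$ has the law of $Y$. If there is one, $Y$ is a {\bf factor} of $X$.

The homomorphism is {\bf finitary} if there is an a.s.\ finite random variable $N$, a {\bf coding length}, with the following property. For each $n$, the event $\{N\le n\}$ and the value of $\varphi(X)_0$ on this event are determined, up to null sets, by $X$ on $Q(0,n)$. It has {\bf exponential tails} if $\py(N>n)\le Ce^{-cn}$ for some $C,c>0$. Exponential tails survive composition: if the inner and outer maps have coding lengths $N_1$ and $N_2$, the composition needs more than $Q(0,2n)$ with probability at most $\py(N_2>n)+(2n+1)^d\,\py(N_1>n)$.

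We write $h(Y)$ for the entropy per site of a finite-valued process, $h(p)$ for the entropy of a probability vector, and $B(p)$ for the i.i.d.\ process with marginal $p$.

Keane and Smorodinsky \cite{ks} found a finitary homomorphism from $B(p)$ to $B(q)$ when $d=1$ and $h(p)>h(q)$. Harvey, Holroyd, Peres and Romik strengthened this as follows, and sketched a version for Markov chains.

\medskip\noindent{\bf Theorem A} (\cite[Theorem 1]{hhpr}){\bf .} \emph{Let $d=1$. Fix a finite alphabet ${\bf A}$, a finite probability vector $q$ and $\varepsilon>0$. There is one translation-equivariant map, defined and continuous on a measurable subset of ${\bf A}^\z$, which is a finitary homomorphism from $B(p)$ to $B(q)$ with exponential tails for every $p$ on ${\bf A}$ with full support and $h(p)\ge h(q)+\varepsilon$.}\medskip

Beginning with van den Berg and Steif \cite{bs}, many other processes have been shown to be finitary factors of i.i.d.\ processes with exponential tails. These codes typically use a source of infinite entropy. Spinka \cite{sp1} replaced it by a finite-valued source for a class of codes that includes coupling from the past, but his tails are stretched exponential and the entropy used is not optimal. Meyerovitch and Spinka \cite{ms} brought the entropy of the source arbitrarily close to that of the target, for all finite-valued finitary factors, but without a bound on the tails. Our main result is that neither the tails nor the entropy has to be sacrificed.

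\begin{thm}\label{main}
Let $Y$ be a process on $\z^d$ with finite alphabet ${\bf B}$. Suppose that $Y$ is a finitary factor with exponential tails of some i.i.d.\ process, over an arbitrary alphabet. Fix a finite alphabet ${\bf A}$ and $\varepsilon>0$. Then there is one translation-equivariant map $\varphi$, defined and continuous on a measurable subset of ${\bf A}^{\z^d}$, which is a finitary homomorphism from $B(p)$ to $Y$ with exponential tails for every $p$ on ${\bf A}$ with full support and $h(p)\ge h(Y)+\varepsilon$.
\end{thm}

The hypothesis on $Y$ is clearly necessary, so the theorem covers every finite-valued target for which such a conclusion is possible. It applies, for example, to
\begin{itemize}\itemsep0pt
\item Markov random fields with exponential strong spatial mixing \cite{sp2};
\item subcritical random-cluster measures with cluster weight at least $1$ \cite{hs};
\item finite-valued functions of aperiodic countable-state Markov chains with exponential return times \cite{as};
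\item finite-valued measurable block factors of i.i.d.\ uniform variables.
\end{itemize}
The entropy gap cannot be removed. Gabor \cite{gabor} proved that if $h(p)=h(q)$, a homomorphism with exponential tails from $B(p)$ to $B(q)$ exists only when $p$ and $q$ agree up to a permutation. Nor can finiteness of ${\bf B}$ be weakened to finiteness of $h(Y)$. On the event $\{N\le n\}$ the output at the origin takes at most $|{\bf A}|^{(2n+1)^d}$ values, and this excludes some i.i.d.\ targets of finite entropy.

\bigskip
The method is as follows. As in \cite{ms}, we never generate the input of the given code. We put questions to an imaginary copy of it, and generate only the answers, with their correct conditional laws. Space is cut into large cells, and a few input bits along the cell boundaries are revealed. After that, almost every cell can produce its part of $Y$ independently, at almost the optimal cost in entropy. The remaining cells are treated at doubling scales, and borrow randomness from their surroundings as in \cite{hhpr}. At each scale we ask a single question for a whole group of cells. This keeps the demand for randomness proportional to the volume, however many scales are needed.

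This plan requires that a few bits can separate neighbouring cells. For a general measurable code that is false, even if the coding length is bounded: no finite number of digits of the input need determine the output. The second half of the proof removes this difficulty.

\begin{thm}\label{digital}
Let $Y$ be as in Theorem \ref{main}. Let $\omega=(\omega_s)_{s\in\z^d}$ be i.i.d., each $\omega_s$ being an infinite sequence of independent fair bits. There are a homomorphism $\psi$ from $\omega$ to $Y$ and a random variable $\rho$ with exponential tails, such that for each $n$ the event $\{\rho\le n\}$, and the value of $\psi(\omega)_0$ on it, are determined by the first $n^2$ bits of the sequences $\omega_t$, $t\in Q(0,n)$.
\end{thm}

In Sections 2--4 we deduce Theorem \ref{main} from Theorem \ref{digital} and Theorem A. Theorem \ref{digital} is proved in Section 5.

\section{Tools for simulation}

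In Sections 2--4, $L$ is a large integer, and $C,c$ denote positive constants independent of $L$. Terms $o(1)$ refer to $L\to\infty$ and are uniform over cells. A {\bf sparse bit field} is an i.i.d.\ process taking the values blank, $0$, $1$ with probabilities $1-\eta$, $\eta/2$, $\eta/2$, where $0<\eta<1$. Its entropy tends to $0$ with $\eta$.

\subsection{Dividing space into cells}

The first lemma is a form of the standard marker construction.

\begin{lemma}\label{netlemma}
A sparse bit field has a finitary factor $\net\subset\z^d$ with exponential tails, such that distinct points of $\net$ are at Euclidean distance more than $L$, and every site is within Euclidean distance $L$ of $\net$.
\end{lemma}

\begin{pf}
Let $Z$ be the set of non-blank sites with no other non-blank site within Euclidean distance $L$. List $\z^d$ as $v_1,v_2,\ldots$ in order of increasing norm. In round $i$, add to $\net$ every point of $Z+v_i$ that is at Euclidean distance more than $L$ from all points added in earlier rounds.

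The status of a site $s$ is settled in the first round $i$ for which $s\in Z+v_i$. After that round $s$ is within distance $L$ of $\net$. This $i$ has exponential tails, because the events $\{s-v\in Z\}$ are independent as $v$ runs through a residue class modulo $2L+1$. By induction, the status of $s$ after round $i$ depends only on the field in $Q(s,(L+1)i)$.
\end{pf}

Assign each site $s$ to the point $x\in\net$ nearest to it in the Euclidean norm, breaking ties by the lexicographic order of $s-x$. The sites assigned to $x$ form the {\bf cell} with {\bf centre} $x$. It contains all sites within Euclidean distance $L/2$ of $x$, and lies in $Q(x,L)$. Voronoi regions are convex, so for $1\le w\le L$ at most $CwL^{d-1}$ sites of a cell are within distance $w$ of another cell.

\begin{lemma}\label{typical}
Let $\varepsilon>0$. For large $L$, one can assign to each possible cell $F$, equivariantly, a set ${\cal T}_F\subset{\bf B}^F$ with $|{\cal T}_F|\le e^{(h(Y)+\varepsilon)|F|}$ and $\py(Y_F\in{\cal T}_F)=1-o(1)$.
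\end{lemma}

\begin{pf}
Choose $m$ so that the entropy of $Y$ on a cube of side $m$ is at most $(h(Y)+\varepsilon/2)m^d$. Pack $F$ with cubes from the grid of side $m$ based at its centre. This leaves $O(L^{d-1})$ sites over. Let ${\cal T}_F$ consist of the configurations for which the sum over these cubes of $-\log\py(\text{pattern in the cube})$ is at most $(h(Y)+3\varepsilon/4)|F|$. At most $e^{(h(Y)+3\varepsilon/4)|F|}$ configurations on the cubes have this property, which gives the bound on $|{\cal T}_F|$. As a factor of an i.i.d.\ process, $Y$ is mixing. So the variance of the sum is $o(|F|^2)$, and Chebyshev's inequality applies.
\end{pf}

\subsection{Simulating an arbitrary coin with one token}

A {\bf token} is a random variable $G$ with $\py(G=j)=2^{-j}$ for $j\ge1$. For any $\pi\in[0,1]$, the $G$-th binary digit of $\pi$ equals $1$ with probability $\pi$ (write $1=0.11\ldots$). This classical device (see \cite{ky}) lets us generate the answer to any yes/no question at the price of exactly one token.

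\begin{lemma}\label{tokens}
Let $\zeta'$ be a sparse bit field independent of $\net$. There is $\kappa=\kappa(d,\eta)>0$ such that, for large $L$, some finitary factor of $(\net,\zeta')$ with exponential tails places at least $2\kappa L^d$ tokens in every cell. Their sites are determined by $\net$, and given $\net$ they are independent tokens.
\end{lemma}

\begin{pf}
Let $m=\lceil4/\eta\rceil$ and $L\ge2m$. The token sites are the points $x+v$, where $x\in\net$, $v$ has Euclidean norm at most $L/4$, and the first coordinate of $v$ is divisible by $m$. On a line parallel to the first axis, token sites are at least $m$ apart.

Scan each such line from left to right. Give each non-blank bit of $\zeta'$ to the nearest token site, at or to the left of it, that has not yet received a $1$. What a site receives depends only on the half-line starting there, so the rule is well defined. The value of a token is the number of bits it receives.

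Suppose a token site has received no $1$ after $n$ sites have been scanned from it. Then each $1$ among these sites went to a different token site among them, so there were at most $n/m$ ones. Their number is binomial with mean at least $2n/m$, so this is exponentially unlikely. Finally, in a scan started at any fixed site, the recipient of each bit is decided by earlier symbols. Hence the token sites receive independent sequences of fair bits, each stopped at its first $1$.
\end{pf}

\subsection{Paths through random cubes}

Consider events $E(z,r)$, indexed by $z\in\z^d$ and $r\in\{1,2,4,\ldots\}$, and an integer $K\ge1$. Call the family {\bf $(K,a)$-sparse} if
\[
\py\Big(\bigcap_iE(z_i,r_i)\Big)\le\exp\Big(-a\sum_ir_i\Big)
\]
whenever the finitely many cubes $Q(z_i,Kr_i)$ are disjoint. This holds if each $E(z,r)$ has probability at most $e^{-ar}$ and is determined by a field of independent variables restricted to $Q(z,Kr)$. Also,
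\begin{equation}\label{union}
\text{if $E'$ and $E''$ are $(K,2a+2)$-sparse, then $E'\cup E''$ is $(K,a)$-sparse.}
\end{equation}
Indeed, in each of the $2^m$ ways of attributing $m$ events to the two families, one family accounts for at least half of $\sum r_i$.

A site is {\bf covered} if it lies in $Q(z,Kr)$ for some event $E(z,r)$ that occurs. A {\bf path} is a sequence of sites with steps of length at most $1$.

\begin{lemma}\label{paths}
There is $a_0=a_0(d,K)$ such that the following holds for every $(K,a_0)$-sparse family and every $n\ge1$. With probability at least $1-e^{-n}$, every path from a given site to distance $n$ visits at least $n/2$ distinct uncovered sites.
\end{lemma}

\begin{pf}
Take a path from $0$ to distance $n$ with fewer than $n/2$ uncovered sites. By the Borel--Cantelli lemma, a.s.\ only finitely many occurring cubes $Q(z,Kr)$ meet it. Choose a disjoint subfamily of these greedily, in decreasing order of radius. The corresponding cubes $Q(z,3Kr)$, together with the uncovered sites regarded as singletons, cover the path.

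From these sets extract a shortest sequence leading from $0$ to the end of the path, with consecutive sets within distance $1$. Its members are distinct. Give size $t=1$ to a singleton and size $t=7Kr$ to a cube $Q(z,3Kr)$. Then $\sum t_i\ge n$. The singletons contribute less than $n/2$, so the cubes satisfy $\sum r_i\ge\sum t_i/(14K)$.

For given sizes there are at most $\prod_i(5t_i)^{2d}$ choices of centres, since consecutive centres are within $t_i+t_{i+1}\le2t_it_{i+1}$ of each other. The probability of finding such a sequence is therefore at most
\[
e^{-n}\sum_{m\ge1}\Big(\sum_{t\ge1}(5t)^{2d}e^{-(a_0/(14K)-1)t}\Big)^m .
\]
For large $a_0$ the inner sum is at most $1/2$.
\end{pf}

We always apply this lemma to a lattice of {\bf blocks} of some side $\ell$, block $z$ being $\ell z+[0,\ell)^d$. Blocks appear only in the estimates, never in the codes.

\section{Construction of the homomorphism}

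Write $h=h(Y)$, fix $\varepsilon>0$, and let $\psi$ and $\rho$ be as in Theorem \ref{digital}. We will code $Y$ from three independent finite-valued i.i.d.\ processes: a process $\xi$ of entropy $h+3\varepsilon$, and two sparse bit fields $\zeta,\zeta'$, each of entropy at most $\varepsilon$.

In Steps 1--3 we interrogate a {\bf reference model}, which contains a true copy of $Y$. Step 1 reveals bits near the cell boundaries, Step 2 obtains $Y$ on most cells, and Step 3 deals with the rest. In Step 4 we imitate the answers using only $\xi,\zeta,\zeta'$.

\medskip
{\bf Step 0: Cells and tokens.} Use $\zeta$ to construct $\net$, and $\zeta'$ to construct the tokens. The value of $L$ will be fixed in Section 4. Until the end of Lemma \ref{tails} we condition on $\net$, and all estimates are uniform in $\net$.

The reference model consists of a new field $\omega$, the process $Y=\psi(\omega)$, and an independent uniform variable $I_F\in[0,1]$ at the centre of each cell $F$. Let $\rho_s$ be the variable $\rho$ translated to $s$. In the reference model we keep count of which tokens are spent, but never look at their values.

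\medskip
{\bf Step 1: Rims.} Let $w=\lfloor L^{1/4}\rfloor$. The {\bf rim} of a cell is the set of its sites within distance $w$ of another cell. Reveal the first $w^2$ bits of $\omega_s$ at all rim sites, and call this collection $\Pi$. Each cell spends one of its tokens for each of its bits of $\Pi$. There are at most $Cw^3L^{d-1}$ such bits, so for large $L$ each cell retains at least $\kappa L^d$ tokens.

The {\bf hidden variable} $H_F$ consists of $I_F$ and the unrevealed bits in $F$. Given $\Pi$, the hidden variables are independent.

\medskip
{\bf Step 2: First reports.} Call $F$ {\bf calm} if $\rho_s\le w$ for all $s\in F$. This event, and the value of $Y_F$ on it, are determined by $H_F$ and the part of $\Pi$ within distance $w$ of $F$. For $y\in{\cal T}_F$ put
\[
\nu_F(y)=\py(F\text{ is calm},\ Y_F=y\mid\Pi).
\]

Call a possible value of $\xi_F$ {\bf light} if its probability is at most $e^{-(h+2\varepsilon)|F|}$. Go through the light values in lexicographic order. Assign each to the first $y\in{\cal T}_F$ for which the total probability assigned to $y$ would remain at most $\nu_F(y)$, if there is one. Assign all other values to a new symbol $*$. This defines a function $g_F$ of $\xi_F$, depending on $\Pi$. Let $\nu'_F(y)\le\nu_F(y)$ be the probability assigned to $y$.

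In the reference model, $F$ {\bf reports} $y$ if it is calm, $Y_F=y\in{\cal T}_F$ and $I_F\le\nu'_F(y)/\nu_F(y)$. Otherwise it reports $*$ and is called {\bf defective}. Given $\Pi$, the reports are independent, and that of $F$ has the law of $g_F(\xi_F)$.

\medskip
{\bf Step 3: Later reports.} Let $r_k=2^kL$ and $\beta=\lceil\log_2(|{\bf B}|+1)\rceil$, and write each symbol of ${\bf B}$ with $\beta$ binary digits. We carry out levels $k=3,4,\ldots$ in turn.

A cell is {\bf pending} at level $k$ if it has not reported its configuration before that level. If its centre is $x$, its {\bf territory} at that level is $Q(x,3r_k)$. The {\bf clusters} of level $k$ are the path components of the union of all territories of levels at most $k$. A cell belongs to the cluster containing its centre, if there is one. We will see that all clusters are a.s.\ finite.

In each cluster separately, go through the centres of the pending cells in lexicographic order. Make a centre a {\bf leader} if it is at distance more than $r_k$ from all earlier leaders of this level. Attach every pending cell to the first leader within distance $r_k$ of its centre. This divides the pending cells into {\bf groups}.

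Treat the groups of the cluster in the order of their leaders. Let a group have leader $x$, and let $S$ be the union of its cells. If the cells centred in $Q(x,r_k)$ hold fewer than $1+\beta|S|$ unspent tokens, skip the group. Otherwise ask:
\[
\text{Is $\rho_s\le r_k$ for all $s\in S$?}
\]
If the answer is yes, ask for the $\beta|S|$ binary digits of $Y_S$, one at a time. The cells of the group have then reported. Each question spends the lexicographically first unspent token of the cells centred in $Q(x,r_k)$.

These answers depend only on $\omega$ in $Q(x,2r_k+L)$. So they are functions of $\Pi$ and of the hidden variables of cells centred in the territory of $x$.

\medskip
{\bf Step 4: Imitation.} The code runs the same procedure without the reference model. It generates $\Pi$ from the tokens spent in Step 1, and takes $g_F(\xi_F)$ as the first report of $F$. It generates each answer in Step 3 from the token spent on it. The probability of ``yes'' is taken to be the conditional probability in the reference model, given $\Pi$, the first reports and the earlier answers. Lemma \ref{law} shows that this can be computed within the cluster. The output on each cell is the configuration that the cell reports.

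All the rules above commute with translations.

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{defective}
Each cell is defective with probability at most $p_L$, where $p_L\to0$ as $L\to\infty$.
\end{lemma}

\begin{pf}
Either all light values are assigned to elements of ${\cal T}_F$, or $\nu'_F(y)\ge\nu_F(y)-e^{-(h+2\varepsilon)|F|}$ for all $y\in{\cal T}_F$. By the bound on $|{\cal T}_F|$, in both cases
\[
1-\sum_y\nu'_F(y)\le\py(\xi_F\text{ is not light})+\Big(1-\sum_y\nu_F(y)\Big)+e^{-\varepsilon|F|}.
\]
The first term is $o(1)$ by the law of large numbers. The mean of the second is at most $CL^de^{-cw}+\py(Y_F\notin{\cal T}_F)=o(1)$.
\end{pf}

Put $\alpha=\kappa/(2\beta\,6^d)$. Call the cell with centre $x$ {\bf troubled at level $k$} if
\begin{itemize}\itemsep0pt
\item[(a)] $\rho_s>r_k$ for some $s\in Q(x,4r_k)$, or
\item[(b)] more than $\alpha2^{kd}$ defective cells are centred in $Q(x,4r_k)$.
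\end{itemize}
This is a local condition in the reference model, and it does not refer to Step 3.

\begin{lemma}\label{untroubled}
For large $L$, a cell that is pending at level $k$ and not troubled at level $k$ reports at that level.
\end{lemma}

\begin{pf}
Let $x$ be its centre and $x'$ its leader. The cells centred in $Q(x',r_k)$ cover $Q(x',r_k-L)$, so there are at least $2^{(k-1)d}$ of them. After Step 1 they hold at least $\kappa(L/2)^d2^{kd}$ tokens.

Up to level $k$, these tokens can be spent only by groups with leaders in $Q(x',2r_k)$. Leaders of level $j$ are more than $r_j$ apart, even if they lie in different clusters. So the number of opening questions of these groups is at most
\[
\sum_{j=3}^k(5\cdot2^{k-j})^d\le5^d2^{kd}.
\]
The members of these groups are defective cells centred in $Q(x,4r_k)$, and each reports only once. As (b) fails, their digits cost at most $\beta(3L)^d\alpha2^{kd}=\frac12\kappa(L/2)^d2^{kd}$ tokens. These two counts include the requirements of the group led by $x'$. For large $L$ that group is therefore not skipped. Since (a) fails, the answer to its opening question is yes.
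\end{pf}

On the lattice of blocks of side $L$, let $E(z,1)$ be the event that a defective cell is centred in block $z$. For $k\ge3$, let $E(z,2^k)$ be the event that a cell troubled at level $k$ is centred in block $z$. Let $E(z,2)$ and $E(z,4)$ be empty. Take $K=25$.

\begin{lemma}\label{finite}
For large $L$ this family is $(25,a_0)$-sparse. Almost surely, every block that meets a territory is covered, all clusters are finite, and every cell eventually reports.
\end{lemma}

\begin{pf}
Each $E(z,r)$ is determined by the reference variables in the blocks of $Q(z,25r)$. A block contains at most $C$ centres, so $\py(E(z,1))\le Cp_L$. Condition (a) has probability at most $Cr_k^de^{-cr_k}$.

Defectiveness is independent for cells whose centres are pairwise more than $4L$ apart. Any $j$ centres include at least $j/C$ that are so separated. Hence (b) has probability at most
\[
2^{C2^{kd}}\,p_L^{\alpha2^{kd}/C}.
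\]
For large $L$, these bounds give $\py(E(z,r))\le e^{-a_0r}$ for all $r$ at once.

By Lemma \ref{paths}, a.s.\ there is no unbounded path of covered blocks. A cell pending at level $3$ is defective, so its territory is covered. By Lemma \ref{untroubled}, a cell pending at level $k+1$ was troubled at level $k$, so its territory is covered too. By induction, the clusters of each level are finite and the procedure can be continued. Finally, a given cell is pending at level $k+1$ with probability at most $e^{-a_02^k}$.
\end{pf}

From now on $L$ is fixed, large enough for the preceding lemmas.

\begin{lemma}\label{law}
The conditional probabilities used in a cluster at level $k$ depend only on the cells, the bits of $\Pi$, and the earlier reports and answers within distance $r_k$ of that cluster. The collection of all revealed bits, reports and answers has the same law in Step 4 as in the reference model. In particular, the output of the code has the law of $Y$.
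\end{lemma}

\begin{pf}
Given $\Pi$ and the first reports, the hidden variables are independent, each being conditioned only on its own report. We claim that after each level the conditional law of the hidden variables is a product over the clusters of that level and the remaining single cells. Each factor is the original product law, conditioned on the reports and answers in that cluster or cell.

Assume this before level $k$. The clusters of level $k$ are determined by what has been revealed, and each earlier cluster lies in one of them. So their hidden variables are conditionally independent. In each of them, level $k$ asks a finite adaptive sequence of questions about its own hidden variables. Conditioning on the answers preserves the product form. This proves the claim and the first assertion.

In Step 4, the rim bits and first reports have the correct joint law. Which token is spent next is decided by earlier answers, so given the past it is a fresh token, and different clusters spend different tokens. By induction the two laws agree through every level. In the reference model each cell eventually reports $Y_F$, and $Y$ is independent of $\net$.
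\end{pf}

\begin{lemma}\label{tails}
The code is a finitary homomorphism from $(\xi,\zeta,\zeta')$ to $Y$ with exponential tails.
\end{lemma}

\begin{pf}
Call the cells, tokens, rim bits and first reports the {\bf basic data}. By Lemmas \ref{netlemma} and \ref{tokens} they form a finitary factor of $(\xi,\zeta,\zeta')$ with exponential tails. It suffices to bound the distance at which basic data are consulted.

The {\bf record} of a cell through level $k$ lists the levels up to $k$ at which it was pending, the questions and answers of its groups, and its spent tokens. Let $x$ be its centre. Let ${\cal C}$ be the cluster of level $k$ containing $x$, or $\{x\}$ if there is none. Territories of levels at most $k$ have radius at most $3r_k$. So we can trace out ${\cal C}$, and run level $k$ in it, from the basic data and the records through level $k-1$ within distance $4r_k$ of ${\cal C}$.

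Let $k_0$ be the level at which the cell of the origin reports, with $k_0=2$ if it is not defective. Unwinding the recursion, we find that each consulted site can be reached from the origin as follows. Jump at most $L$. Then, for $k=k_0,\ldots,3$, move inside a cluster of level $k$ and jump at most $4r_k$. In the reference model, Lemma \ref{finite} turns this into a path of blocks with at most
\[
2+\sum_{k=3}^{k_0}(4\cdot2^k+1)\le10\cdot2^{k_0}
\]
uncovered blocks. By Lemma \ref{paths}, some site that can be so reached lies at block distance $n$ or more with probability at most
\[
e^{-n}+\py(2^{k_0}\ge n/20).
\]
This decays exponentially, because $\py(k_0>k)\le e^{-a_02^k}$ for $k\ge3$. The clusters and $k_0$ are functions of $\net$ and of the reports and answers. So by Lemma \ref{law} the same bound holds for the code.
\end{pf}

\begin{pfof}{Theorem \ref{main}}
Carry out the construction with $\varepsilon/6$ in place of $\varepsilon$, and let $q$ be the marginal law of $(\xi,\zeta,\zeta')$. Then $h(q)\le h(Y)+5\varepsilon/6$. The code is defined and continuous on the invariant set where its computation halts at every site, and this set has full measure for $B(q)$.

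Apply the map of Theorem A, with gap $\varepsilon/6$, on each line parallel to the first axis, and follow it by this code. The composition does not depend on $p$. For every $p$ as in the theorem, it is a finitary homomorphism from $B(p)$ to $Y$ with exponential tails.
\end{pfof}

\section{Coding from an arbitrary alphabet}

We now prove Theorem \ref{digital}. Let $Y$ be given as a factor of the i.i.d.\ process $U$, with coding lengths $R_s$ that have exponential tails.

We again generate the answers to questions about $U$. This time the questions overlap everywhere, so there are no finite clusters. Instead we approximate the code by one that reads finitely many labels. Where the approximation is reliable, an answer hardly constrains any single variable $U_t$. Influence from far away is then controlled by the disagreement percolation of van den Berg and Maes \cite{bm}. The notion of a dangerous partial assignment is borrowed from Beck's algorithm for the local lemma \cite{beck}. Looking further only when a uniform variable falls in a zone of indecision is an idea from perfect sampling; see Anand and Jerrum \cite{aj}.

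\subsection{Labels and questions}

In this section $L$ is a new parameter, a large power of $2$, and $\delta>0$ is chosen small after $L$. Put $r_k=2^kL$ for $k\ge0$, and $v=(2L+1)^d$. Let $Y_s^k$ be $Y_s$ if $R_s\le r_k$, and $*$ otherwise. It is a function of $U$ on $Q(s,r_k)$.

Measurable sets in a finite product can be approximated by finite unions of rectangles. So we may choose a finite partition of the alphabet of $U$ with the following property. Let the {\bf label} $\sigma_t$ be the part containing $U_t$. Then $Y^0_s$ equals a fixed function of the labels in $Q(s,L)$, translated to $s$, outside an event $D_s$ with
\[
\py(D_s)\le\delta^{v+1}2^{-v-1}.
\]
The {\bf prior} at $t$ is the law of $U_t$ given $\sigma_t$.

For $S\subseteq Q(s,L)$, let $f_S$ be the probability of $D_s$ given the labels and $U_S$, defined by integrating the other variables against their priors. Call $S$ {\bf dangerous} for $s$ if $f_S>\delta^{v-|S|}/2$. Call $s$ {\bf clean} if no set is dangerous for it. Taking $S=Q(s,L)$ shows that $D_s$ fails if $s$ is clean. In that case $Y^0_s$ is determined by the labels.

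\begin{lemma}\label{clean}
A site is unclean with probability at most $\delta$. If $s$ is clean and one variable $U_t$ is resampled from its prior, then $s$ stays clean with probability at least $1-2^v\delta$.
\end{lemma}

\begin{pf}
By Markov's inequality, each of the $2^v$ sets is dangerous with probability at most $2\delta^{-v}\py(D_s)$. For the second claim, only sets $S$ containing $t$ can become dangerous. The mean of $f_S$ under the resampling is $f_{S\setminus\{t\}}\le\delta\cdot\delta^{v-|S|}/2$. So $S$ becomes dangerous with probability at most $\delta$.
\end{pf}

There is a {\bf question} $(s,k)$ for each site $s$ and level $k\ge0$, with {\bf window} $Q(s,r_k)$. Question $(s,0)$ is always {\bf asked}. Its answer is $Y_s^0$ together with whether $s$ is clean. For $k\ge1$, question $(s,k)$ is asked if $Y_s^{k-1}=*$, and then its answer is $Y_s^k$. Questions that are not asked get a fixed dummy answer. Number the finitely many possible answers $1,\ldots,J$.

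Let $(\tau_s)$ be i.i.d.\ uniform on $[0,1]$ and independent of $U$. Order the questions by level, and within a level by $\tau_s$. Let ${\cal F}_{s,k}$ be generated by $\sigma$, $\tau$ and the answers to all questions earlier than $(s,k)$. The {\bf thresholds} of $(s,k)$ are
\[
\theta_i=\py(\text{the answer to $(s,k)$ is at most }i\mid{\cal F}_{s,k}),\qquad0\le i\le J.
\]
If the answer is $i$, put $V_{s,k}=\theta_{i-1}+(\theta_i-\theta_{i-1})V'_{s,k}$, where the $V'_{s,k}$ are new independent uniform variables. The answer can be read off from $V_{s,k}$ and the thresholds.

Given $\tau$, each earlier variable $V_{t,j}$ is a function of ${\cal F}_{s,k}$ and $V'_{t,j}$. It follows that
\begin{equation}\label{uniform}
V_{s,k}\text{ is uniform on $[0,1]$ given ${\cal F}_{s,k}$ and all earlier }V_{t,j}.
\end{equation}
Conditioning successively on any finite set of them, we see that the $V_{s,k}$ are i.i.d.\ and independent of $(\sigma,\tau)$. We will compute $Y$ from the i.i.d.\ process $(\sigma,\tau,V)$.

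\subsection{Estimating the thresholds locally}

Fix an asked question $(s,k)$ and a power of two $n\ge8r_k$, and let $\Lambda=Q(s,n/2)$. The {\bf local data} are the labels in $Q(s,n)$, the relative order of $\tau$ there, and the answers to the earlier questions at sites of $Q(s,n)$. Let $\theta_i^n$ be defined like $\theta_i$, but conditioning only on the local data.

The earlier asked questions whose windows meet $\Lambda$ are called the {\bf constraints}. Their windows lie in $Q(s,n)$. Join two sites if they lie in the window of one constraint. Call $t\in\Lambda$ {\bf free} if every constraint whose window contains $t$ has level $0$ and is at a clean site. Put $\delta_1=v2^v\delta$. Declare free sites open independently with probability $2\delta_1$, and all other sites open. Let $\Delta$ be the probability that open sites connect the window of $(s,k)$ to the complement of $\Lambda$ in this graph. It is a function of the local data.

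\begin{lemma}\label{estimate}
Almost surely $|\theta_i-\theta_i^n|\le\Delta$ for all $i$.
\end{lemma}

\begin{pf}
Condition on $\sigma$, $\tau$ and $U$ outside $\Lambda$, and also on either ${\cal F}_{s,k}$ or the local data. In both cases, the law of $U_\Lambda$ is the product of the priors conditioned on the answers to the constraints. So $\theta_i$ and $\theta_i^n$ are both averages of probabilities under such laws, over boundary values for which these answers have positive probability. It suffices to couple any two of these laws so that they agree on the window of $(s,k)$ with probability at least $1-\Delta$.

Under either law, the variable at a free site, given all the others, has its prior conditioned on the event that at most $v$ sites stay clean. By Lemma \ref{clean} this is within $\delta_1$ of the prior in total variation. By averaging, the same is true given only some of the other variables.

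Now reveal the two configurations one site at a time. Always choose an unrevealed site joined to a revealed disagreement or to a site outside $\Lambda$, and couple its two conditional laws optimally. A free site disagrees with conditional probability at most $2\delta_1$. When no such site remains, the constraints that involve unrevealed sites are the same in both configurations. We then complete the two identically. Thus every disagreement is connected to the complement of $\Lambda$ through disagreements, and these are dominated by the open sites.
\end{pf}

Define $\Delta_n(s)$ like $\Delta$, with two changes. As constraints take all asked questions whose windows meet $\Lambda$ and have radius at most $n/8$, whether earlier or not. As the starting set take $Q(s,n/8)$. Then $\Delta\le\Delta_n(s)$, and $\Delta_n(s)$ is a function of $U$ on $Q(s,n)$.

\begin{lemma}\label{small}
For suitable $L$ and $\delta$, we have ${\bf E}\Delta_n(s)\le(n+1)^de^{-n/(4L)}$ for all powers of two $n\ge8L$.
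\end{lemma}

\begin{pf}
Give every site an independent coin with probability $2\delta_1$ of heads, and use these coins to open the free sites. Take blocks of side $L$ and $K=4$. Let $E(z,1)$ be the event that block $z$ contains a site $t$ that is unclean, or shows heads, or has $R_t>L$. For $r\ge2$, let $E(z,r)$ be the event that it contains a site with $R_t>rL$. Choosing $L$ large and then $\delta$ small makes this family $(4,a_0)$-sparse.

Every open site lies within $2r$ blocks of some $z$ for which $E(z,r)$ occurs. So does the whole window of any asked question of positive level. An edge that comes from level $0$ has length at most $2L$. Hence an open connection from $Q(s,n/8)$ to the complement of $\Lambda$ gives a path of covered blocks reaching distance $n/(4L)$. Apply Lemma \ref{paths} and sum over the starting block.
\end{pf}

Fix these $L$ and $\delta$. By Markov's inequality there is $\gamma\in(0,\log2)$ such that $\py(\Delta_n(s)>e^{-\gamma n})\le Ce^{-\gamma n}$. From here on, constants may depend on $L$ and $\delta$.

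\subsection{The algorithm}

To answer an asked question $(s,k)$, try $n=8r_k,16r_k,\ldots$ in turn. For each $n$, obtain the local data, calling the algorithm recursively on the earlier asked questions. Compute $\Delta$ and the $\theta_i^n$. Halt if the first $n$ binary digits of $V_{s,k}$ show that it is at distance more than $\Delta$ from every $\theta_i^n$. In that case return the $i$ for which $\theta_{i-1}^n<V_{s,k}<\theta_i^n$. By Lemma \ref{estimate}, a.s.\ every returned answer is correct. To compute $Y_s$, answer $(s,0),(s,1),\ldots$ until a symbol other than $*$ appears.

For a power of two $n\ge8L$, call $s$ {\bf slow at $n$} if
\begin{itemize}\itemsep0pt
\item[(i)] $R_s>n/8$ or $\Delta_n(s)>e^{-\gamma n}$, or
\item[(ii)] for some $k$ with $r_k\le n/8$, the variable $V_{s,k}$ is within $3e^{-\gamma n}$ of one of its thresholds.
\end{itemize}
Suppose $s$ is not slow at $n$. Then every asked question at $s$ has $8r_k\le n$, and its variable $V_{s,k}$ is more than $2e^{-\gamma n}\ge\Delta+2^{-n}$ from every $\theta_i^n$. So the algorithm tries no value larger than $n$ at $s$.

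Event (i) depends only on $U$ in $Q(s,n)$, and has probability at most $Ce^{-cn}$. By (\ref{uniform}), the events (ii) for distinct sites $s_j$ and scales $n_j$ all occur with probability at most $\prod_jC(\log n_j)e^{-\gamma n_j}$.

Let $M\ge8L$ be a large power of two. Let $n(s)$ be the least power of two, at least $M$, at which $s$ is not slow. A {\bf chain} is a sequence of asked questions $(s_0,k_0),(s_1,k_1),\ldots$, each earlier than the one before, with $|s_{j+1}-s_j|\le n(s_j)$. The recursive calls of the algorithm follow chains.

\begin{lemma}\label{chains}
For large $M$, the probability that some chain starting at the origin leaves $Q(0,n)$ decays exponentially in $n$.
\end{lemma}

\begin{pf}
Let $M'=M^{d+2}$ and $m=\lceil M^{d+1/2}\rceil$. A {\bf run} is a sequence of $m$ sites with steps of length at most $M$ and decreasing values of $\tau$. Take blocks of side $M'$ and $K=3$. Let $E(z,1)$ be the event that the sites within distance $M'$ of block $z$ include a run, or a site slow at $M$. For $r\ge2$, let $E(z,r)$ be the event that block $z$ contains a site slow at $rM'$.

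A run occurs within distance $M'$ of a given block with probability at most
\[
(3M')^d(2M+1)^{dm}/m!\,,
\]
which tends to $0$ as $M\to\infty$. Split each event into a part due to runs or to (i), and a part due to (ii). The first part is determined by $(U,\tau)$ in the blocks of $Q(z,3r)$. For the second part we have the product bound above. So for large $M$ both families are $(3,2a_0+2)$-sparse. By (\ref{union}), the family $E(z,r)$ is $(3,a_0)$-sparse.

Suppose a chain visits a site $s$ in block $z$, and later leaves $Q(s,M')$. We claim that $E(z,1)$ occurs. If no site of $Q(s,M')$ is slow at $M$, the chain makes at least $M^{d+1}$ consecutive visits to this cube, with steps of length at most $M$. The levels of these questions do not increase, and take at most $\log_2M$ values. So $m$ consecutive questions have the same level, and their sites form a run. This proves the claim.

If $n(s)\le2M'$, the step from $s$ stays within two blocks of $z$. Otherwise $n(s)=2rM'$ with $r\ge2$, so $E(z,r)$ occurs and the step stays within $2r$ blocks of $z$. In both cases the step lies in a cube of covered blocks.

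Given a chain that leaves $Q(0,n)$, follow it until it first leaves $Q(0,n-M')$. We obtain a path of covered blocks reaching distance at least $n/M'-2$, and Lemma \ref{paths} applies.
\end{pf}

\begin{pfof}{Theorem \ref{digital}}
Enlarging the probability space, represent each $\sigma_s$ as a step function of a uniform variable, these variables being i.i.d.\ and independent of $(\tau,V)$. List the variables at $s$ as this one, then $\tau_s,V_{s,0},V_{s,1},\ldots$. Arrange their binary digits in a single sequence $\omega_s$, so that for each $j$ the first $j$ digits of the first $j$ variables occupy the first $j^2$ places. Then $\omega$ has the required law.

Except with probability exponentially small in $n$, all of the following hold:
\begin{itemize}\itemsep0pt
\item no chain from the origin leaves $Q(0,n)$;
\item $n(s)\le2n$ for all $s\in Q(0,n)$;
\item the first $n$ digits of the relevant variables determine the labels and the order of $\tau$ in $Q(0,3n)$.
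\end{itemize}
On this event the recursion involves finitely many questions, each of which calls only earlier ones. So it terminates and returns $Y_0$. It reads only the first $(3n)^2$ bits of the sequences $\omega_t$ with $t\in Q(0,3n)$.

Let $\psi$ be the map computed by the algorithm. Let $\rho$ be the least $n$ such that the first $n^2$ bits at the sites of $Q(0,n)$ suffice to complete the computation at the origin. Then $\psi(\omega)=Y$ a.s., and $\rho$ has exponential tails.
\end{pfof}

\section*{Open Problems}

\begin{itemize}
\item[(i)] Does Theorem \ref{main} hold with exponential tails replaced, in both hypothesis and conclusion, by the condition ${\bf E}N^d<\infty$? Our use of Lemma \ref{paths} requires exponential decay.
\item[(ii)] On which finitely generated amenable groups does Theorem \ref{main} hold? Its analogue without tail estimates holds on all of them \cite{ms}, whereas the proof above uses polynomial growth.
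\end{itemize}

\end{document}
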